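\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,parskip,enumerate}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm E}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bab}{\beta_{\mathrm{AB}}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\bigskip}

\title{\Large Local Average Treatment Effects via\\ Internal Instruments in Dynamic Panels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask what lagged treatments identify as instruments in a short panel when effects are heterogeneous and treatment is selected on fixed effects and on current shocks. The model is nonparametric and time-homogeneous, with fixed effects of any dimension and inertia in treatment. First, suppose a binary treatment is stationary and outcome persistence is common to all units. Once that persistence is removed, the one-step Arellano--Bond estimand is a convex average of local average treatment effects at every panel length. Multivalued treatments require one more inequality, which cannot be dropped. Next, we let state dependence and feedback be unit-specific, operating through an observed variable with $L$ values. An explicit internal instrument point identifies a convex average of complier effects from $4L-1$ waves, under arbitrary initial conditions. With fewer waves, even the sign of the effects can be unidentified. Finally, under sequential exchangeability conditional on the fixed effects, finitely many waves identify convex averages of the effects of entire treatment paths.
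\end{abstract}

\section{Introduction}

Researchers who lack an external instrument often instrument a treatment with its own past, following Anderson and Hsiao (1982), Arellano and Bond (1991), and Blundell and Bond (1998). Examples include the effect of democracy on income (Acemoglu et al., 2019) and of exporting on productivity (Van Biesebroeck, 2005). In the second example, firms differ in their gains from exporting, and they enter foreign markets in response to both permanent and transitory productivity. The estimators, however, were derived for a linear model with a single treatment coefficient.

For external instruments, Imbens and Angrist (1994) showed what survives under heterogeneity: with monotonicity, the estimand is a local average treatment effect (LATE). Is there a counterpart for internal instruments? The difficulty is that a lagged treatment is a valid instrument only conditional on the fixed effect, and differencing does not remove a fixed effect that interacts with the treatment.

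Existing results are discouraging. Chamberlain (2022) and Lee (2026) show that mean random coefficients on predetermined regressors are not point identified in short panels. Our starting point is Marx, Tamer and Tang (2024), who study a first-differenced IV estimand with three waves. Even under sequential exchangeability, they find that convex weighting for every assignment rule requires strong limits on heterogeneity. They leave open what can be identified in general when exchangeability is relaxed, or holds only given unobservables.

We obtain a LATE theory for internal instruments by restricting how behavior varies over time, rather than how effects vary across units. Each unit follows its own time-invariant rule, and having been treated makes it weakly more inclined to be treated again. Treatment may depend on the fixed effect and on all current shocks, including the current gain. Sequential exchangeability can therefore fail even conditional on the fixed effect. Forward-looking choice with sunk costs generates such rules.

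Our first result concerns the standard estimator. In a stationary environment, one-step difference GMM with all lags of a binary treatment as instruments estimates a convex average of unit-level LATEs, whatever the panel length (Theorem \ref{thm:ab}). So does system GMM with block-diagonal weights. This holds although the first stage is pooled across units with different dynamics and can put negative coefficients on older lags. For multivalued or continuous treatments, we give an inequality on three consecutive treatments that yields the same conclusion, and show that the sign can reverse without it. These results apply after a common autoregressive term has been removed from the outcome. For discrete treatments we show how to identify that term.

Our second result allows each unit its own nonlinear state dependence and its own feedback, both running through an observed state with $L$ values. We construct an instrument that removes the unit's entire transition matrix, much as a first difference removes an intercept. It point identifies a convex average of LATEs from $4L-1$ waves, without stationarity (Theorem \ref{thm:late}). This number is exact. With fewer waves, a population in which every LATE is positive can generate the same data as one in which every LATE is negative (Theorem \ref{thm:sharp}).

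Our third result assumes sequential exchangeability given the fixed effect. The same construction then identifies convex averages of the effects of whole treatment paths, including the discounted effect of permanent treatment (Theorem \ref{thm:paths}). The weights become uniform as the panel grows.

Our work relates to the literature on feedback surveyed by Bonhomme (2025), which takes treatment to be predetermined and obtains identified weighted averages in linear random coefficient models. For nonseparable dynamic models, Chernozhukov et al.\ (2013) give bounds. Point identification is available with finitely many types or completeness conditions (Kasahara and Shimotsu, 2009; Hu and Shum, 2012; Browning and Carro, 2014), neither of which we impose. Pesaran and Yang (2024) derive the limits of GMM estimators in very short heterogeneous autoregressions. Arkhangelsky and Imbens (2022) use unit-specific Markov treatment processes, and Huber (2026) uses treatment changes as instruments. Both exclude selection on outcome shocks. Shin (2025) shows, in a logit model with Markov feedback, that conditioning on transition counts leaves no information about the treatment coefficient. Our instrument instead combines paths with different counts. It is an instance of functional differencing (Bonhomme, 2012), built from the classical cycle expansion of a determinant.

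Section \ref{sec:model} presents the model. Section \ref{sec:ab} studies the Arellano--Bond estimand. Section \ref{sec:general} treats heterogeneous state dependence and feedback, and Section \ref{sec:end} concludes. Appendices A and B contain the proofs.

\section{A Dynamic Model of Treatments and Outcomes}\label{sec:model}

For a randomly drawn unit we observe an outcome $Y_t\in\mathbb R$, a treatment $D_t\in\mathbb R$, and a state $W_t\in\{1,\dots,L\}$ in the $T+1$ waves $t=0,\dots,T$. The state may be a discrete outcome, such as employment, or another time-varying confounder affected by treatment. Write $X_t\equiv(W_t,D_t)$, and let superscripts denote histories. The fixed effect $\alpha$ and the shocks $\varepsilon_t$ can have any dimension.

\begin{assumption}[Time-Homogeneous Dynamics]\label{a:model}
For $t\ge1$,
\begin{align}
D_t&=h(W_{t-1},D_{t-1},\alpha,\varepsilon_t),\label{eq:D}\\
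W_t&=\chi(W_{t-1},D_t,\alpha,\varepsilon_t),\label{eq:W}\\
Y_t&=\theta_t+\gamma Y_{t-1}+U_t,\qquad U_t=g(W_{t-1},D_t,\alpha,\varepsilon_t),\label{eq:Y}
\end{align}
where $\theta_t$ and $\gamma$ are constants, with $\theta_1=0$. Given $\alpha$, the shocks are i.i.d.\ and independent of $(Y_0,X_0)$. The function $g$ is Lipschitz in the treatment. Its Lipschitz constant, $g(w,0,\alpha,\varepsilon_t)$, and $Y_0$ have finite second moments, and $D_t$ has finite fourth moments.
\end{assumption}

\begin{assumption}[Inertia]\label{a:mono}
$h(w,d,\alpha,e)$ is nondecreasing in $d$.
\end{assumption}

The functions $h,\chi,g$ are unknown, and the joint distribution of $(\alpha,Y_0,X_0)$ is unrestricted. For discrete treatments we interpolate $g$ linearly. Potential outcomes $Y_t(d^t)$ are obtained by substituting a treatment path into \eqref{eq:W}--\eqref{eq:Y}. Since the same shock enters all three equations, treatment is contemporaneously endogenous. The substantive restrictions are that persistent unobservables are constant over time, that $h,\chi,g$ do not change, and that heterogeneous carryover and feedback run through the observed state.

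For a binary treatment, a unit is a \emph{complier} at date $t$ and state $w$ if $h(w,1,\alpha,\varepsilon_t)>h(w,0,\alpha,\varepsilon_t)$. Let $\lambda(w,\alpha)$ be the probability of this event given $\alpha$. The unit-level LATE is
\[
\tau(w,\alpha)\equiv\E[\,g(w,1,\alpha,\varepsilon_t)-g(w,0,\alpha,\varepsilon_t)\mid\alpha,\ \text{complier at }w\,].
\]

\begin{example}[Forward-looking choice with sunk costs]\upshape
A unit knows $\alpha$, observes $\varepsilon_t$, and chooses among finitely many treatment levels. Its payoff is $Y_t-c(D_t,D_{t-1},\alpha,\varepsilon_t)$, with integrable costs and a discount factor $\rho\in(0,1)$ such that $\rho|\gamma|<1$. The continuation value is a term linear in $Y_t$, a deterministic term, and a time-invariant function $V(X_t,\alpha)$. Thus, at $X_{t-1}=(w,d_-)$ and $\varepsilon_t=e$, the choice maximizes
\[
\frac{g(w,d,\alpha,e)}{1-\rho\gamma}-c(d,d_-,\alpha,e)+\rho V\big(\chi(w,d,\alpha,e),d,\alpha\big).
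\]
The lagged treatment enters only through $c$. If $c$ has decreasing differences in $(d,d_-)$, the largest maximizer is nondecreasing in $d_-$, so \eqref{eq:D} and Assumption \ref{a:mono} hold. Convex adjustment costs qualify, as do the sunk entry costs in the export model of Roberts and Tybout (1997). \hfill$\square$
\end{example}

For discrete treatments, the common parameters can be recovered from stayers. This use of stayers goes back to Chamberlain (1982).

\begin{lemma}\label{lem:stay}
Suppose Assumption \ref{a:model} holds and $D_t$ has finite support. For $t\ge2$, suppose $\mathcal S_t\equiv\{X_{t-2}=X_{t-1}=X_t\}$ has positive probability. Then
\[
\E[\,\Delta Y_t-\gamma\Delta Y_{t-1}-\Delta\theta_t\mid Y^{t-2},X^{t-2},\mathcal S_t\,]=0.
\]
Hence the time effects are identified given $\gamma$, and $\gamma$ is identified if $\Cov(Y_0,\Delta Y_1\mid\mathcal S_2)\ne0$.
\end{lemma}

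From now on, $\gamma$ is either known, as in a static outcome equation, or identified in this way. We therefore work with $U_t$. Section \ref{sec:ab} uses only covariances, so it does not require the time effects.

\section{Causal Interpretation of the Arellano--Bond Estimand}\label{sec:ab}

In this section $T\ge2$ and $L=1$, and we drop $w$. With an endogenous treatment and period-demeaned data, the Arellano--Bond moments are
\[
m_{ts}(b)\equiv\Cov(D_s,\Delta U_t-b\,\Delta D_t),\qquad 2\le t\le T,\quad 0\le s\le t-2.
\]
The one-step estimand $\bab$ minimizes $m(b)'\Omega^{-1}m(b)$. Here $\Omega_{ts,t's'}\equiv H_{tt'}\Cov(D_s,D_{s'})$, where $H$ has $2$ on the diagonal, $-1$ next to it, and zeros elsewhere. A \emph{system} estimand adds the moments $\Cov(\Delta D_{t-1},U_t-bD_t)$, $2\le t\le T$, in a separate block with any positive definite weighting matrix.

\begin{assumption}[Stationarity and Rank]\label{a:stat}
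Given $\alpha$, $D_0$ and $D_1$ have the same distribution. The covariance matrix of $(D_0,\dots,D_{T-2})$ is nonsingular, and $m(b)$ is not constant in $b$.
\end{assumption}

For multivalued treatments, the relevant condition is that, almost surely,
\begin{equation}\label{eq:C}
\E[\,(D_2-2D_1+D_0)\,1\{D_2>x\}\mid\alpha\,]\ge0\quad\text{for all }x.
\end{equation}
That is, the average path leading to a high dose is convex.

\begin{theorem}[Arellano--Bond Is a LATE]\label{thm:ab}
Suppose $L=1$ and Assumptions \ref{a:model}--\ref{a:stat} hold. For every $T\ge2$:
\begin{enumerate}[(a)]
\item If the treatment is binary, then
\[
\bab=\E[\,\omega(\alpha)\tau(\alpha)\,],\qquad\omega\ge0,\qquad\E[\omega(\alpha)]=1.
\]
The weight is strictly positive for every unit that has $\lambda(\alpha)>0$ and changes treatment with positive probability.
\item For a general treatment satisfying \eqref{eq:C},
\[
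\bab=\E\int\omega(x,\alpha,\varepsilon_t)\,\partial_xg(x,\alpha,\varepsilon_t)\,dx,\qquad\omega\ge0,\qquad\E\int\omega\,dx=1.
\]
The weight $\omega(x,\alpha,e)$ is zero unless $1\{h(d,\alpha,e)>x\}$ varies with $d$.
\item Condition \eqref{eq:C} holds whenever $\E[\Delta D_1\mid D_1=d,\alpha]$ is nondecreasing in $d$.
\end{enumerate}
The weights do not depend on $g$. Parts (a) and (b) also hold for every system estimand.
\end{theorem}

Part (b) is the dynamic panel counterpart of the average causal response of Angrist and Imbens (1995). The condition in (c) is regression to the mean. It holds for every binary process, and for Gaussian autoregressions with unit-specific means, variances, and coefficients in $[0,1)$.

The proof rests on a change of basis. The assumptions make the treatment autocovariance decreasing and convex, so the initial level and the successive changes in treatment are pairwise nonpositively correlated. Expressed in these variables, the pooled first stage has only nonnegative coefficients. Each of these variables, in turn, has a first stage of the correct sign within every group of compliers.

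The next result shows that \eqref{eq:C} is needed at every margin that has compliers.

\begin{proposition}[Necessity]\label{prop:nec}
Consider a type $\alpha_0$ whose treatment is stationary, has finite support, and satisfies Assumption \ref{a:mono}. Let $x<x^+$ be adjacent support points with $\Pr\{h(x,\alpha_0,\varepsilon_t)<h(x^+,\alpha_0,\varepsilon_t)\mid\alpha_0\}>0$, and suppose \eqref{eq:C} fails at $x$. Then this treatment process can be placed in a population satisfying Assumptions \ref{a:model}--\ref{a:stat} in which all other types satisfy \eqref{eq:C}, $g$ is nondecreasing in treatment, and $\bab<0$ for $T=3$.
\end{proposition}

Such types exist. Let treatment move up or down one step on $\{0,3,4\}$ with equal probabilities, staying in place when the move is impossible. Then $\E[D_2-2D_1+D_0\mid D_2=4]=-1/4$.

The argument also covers a predetermined treatment that responds to a continuous past outcome. In that case the instruments for the differenced equation at $t$ are $D_1,\dots,D_{t-1}$.

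\begin{proposition}[Predetermined Treatments]\label{prop:pre}
Use these instruments, and maintain the corresponding moment and rank conditions.
\begin{enumerate}[(a)]
\item Suppose $U_t=g(D_t,\alpha,\varepsilon_t)$ and $D_{t+1}=h(D_t,\alpha,\varepsilon_t)$, with shocks that are i.i.d.\ and independent of $D_1$ given $\alpha$. Under inertia, stationarity, and \eqref{eq:C} for three consecutive dates, $\bab$ is a convex average of $\E[\partial_xg(x,\alpha,\varepsilon_t)\mid\alpha]$.
\item Suppose $U_t=a(\alpha)+b(\alpha)D_t+e_t$ with $\Cov(D_s,e_t)=0$ for $s\le t$. Suppose that, given $\alpha$, $(D_t)_{t\ge1}$ is covariance stationary with a convex autocovariance sequence. Then $\bab$ is a convex average of $b(\alpha)$, with no Markov restriction on feedback.
\end{enumerate}
\end{proposition}

In particular, consider a stationary panel autoregression with unit-specific coefficients in $[0,1)$. Part (b), with $U_t=Y_t$ and $D_t=Y_{t-1}$, shows that one-step Arellano--Bond estimates a convex average of those coefficients for every $T$.

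\begin{remark}\upshape
Theorem \ref{thm:ab} does not cover the regression that estimates $\gamma$ jointly from the pooled moments, since heterogeneous effects can bias that estimate (Pesaran and Smith, 1995). This distinction, together with stationary assignment, reconciles the theorem with Marx, Tamer and Tang (2024). Nor do we claim the result for two-step weights, which can be negative even in cross sections (Chow and Kasahara, 2026).
\end{remark}

\section{Heterogeneous State Dependence and Feedback}\label{sec:general}

We now allow any $L$ and drop stationarity. The treatment is binary. Given $\alpha$, $X_t$ is a Markov chain on $K\equiv2L$ states, with a transition matrix $P$ that depends on $\alpha$.

\begin{assumption}[Overlap and Relevance]\label{a:overlap}
Almost surely, (a) all entries of $P$ are positive, and (b) $\lambda(w,\alpha)>0$ for all $w$.
\end{assumption}

\subsection{An Instrument That Removes the Transition Matrix}

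Let $\mu(x,\alpha)\equiv\E[U_t\mid X_{t-1}=x,\alpha]$. The argument of Imbens and Angrist (1994), applied within a unit, gives
\begin{equation}\label{eq:RF}
\mu((w,1),\alpha)-\mu((w,0),\alpha)=\lambda(w,\alpha)\tau(w,\alpha).
\end{equation}
We must therefore weight the histories ending in $(w,1)$ and in $(w,0)$ so that the two groups have the same positive expected weight for every unit. The weights cannot use $P$, which is unknown.

A \emph{walk} $\pi$ is a finite sequence of states, and $P(\pi)$ is the product of its transition probabilities. Fix a state $b$. Let $\mathfrak C_b$ be the set of collections of disjoint directed cycles that avoid $b$. Self-loops count as cycles, the empty collection is included, and $|\mathcal C|$ is the number of cycles in $\mathcal C$.

Let $\pi$ be a walk that visits every state other than $b$, and possibly $b$ itself. Call its last state $a$. For $\mathcal C\in\mathfrak C_b$, form a walk $\pi_{\mathcal C}$ as follows. Insert each cycle that avoids $a$ at the first point where $\pi$ meets it. If a cycle contains $a$, append it at the end. In that case write $\mathcal C\ni a$, and let $\pi'_{\mathcal C}$ be $\pi_{\mathcal C}$ with its last state changed from $a$ to $b$. These walks have at most $K-1$ more steps than $\pi$.

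\begin{lemma}\label{lem:cycle}
Let $P$ be a stochastic matrix with positive entries. Let $P_{-b}$ omit row and column $b$, and set $\delta_b\equiv\det(I-P_{-b})$. Then $0<\delta_b\le1$ and
\begin{align}
\sum_{\mathcal C\in\mathfrak C_b}(-1)^{|\mathcal C|}P(\pi_{\mathcal C})&=P(\pi)\,\delta_b,\label{eq:cyc1}\\
\sum_{\mathcal C\in\mathfrak C_b:\,\mathcal C\ni a}(-1)^{|\mathcal C|}P(\pi'_{\mathcal C})&=-P(\pi)\,\delta_b\qquad\text{if }a\ne b.\label{eq:cyc2}
\end{align}
\end{lemma}

The determinant expansions behind this lemma are classical; see Zeilberger (1985) and the loop-erased walk formulas in Lawler and Limic (2010, Ch.~9). Attaching the cycles to $\pi$ turns each term into the probability of an observable history. For instance, with three states $z,a,b$ and $\pi=za$,
\[
P(za)-P(zza)-P(zaa)+P(zzaa)-P(zaza)=P(zab)-P(zzab)+P(zazb).
\]

We now define the instrument. Suppose $L\ge2$. For each $w\ne W_0$, set $a=(w,1)$ and $b=(w,0)$. Choose a walk $\pi$ from $X_0$ to $a$ that avoids $b$ and visits every other state exactly once. Define
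\begin{equation}\label{eq:Z}
Z_t^w\equiv\sum_{\mathcal C\in\mathfrak C_b}(-1)^{|\mathcal C|}1\{X^{t-1}=\pi_{\mathcal C}\}+\sum_{\mathcal C\in\mathfrak C_b:\,\mathcal C\ni a}(-1)^{|\mathcal C|}1\{X^{t-1}=\pi'_{\mathcal C}\},
\end{equation}
where sequences of different lengths are unequal. Let $\kappa_w\equiv P(\pi)\delta_b>0$. For $w=W_0$, set $Z_t^w=\kappa_w=0$. If $L=1$, take $a=X_0$, let $b$ be the other state and $\pi$ the walk with no steps, and multiply \eqref{eq:Z} by $2D_0-1$; again $\kappa_1\equiv P(\pi)\delta_b$. Finally, let $Z_t\equiv\sum_wZ_t^w$.

\begin{theorem}[Identification]\label{thm:late}
Suppose Assumptions \ref{a:model}, \ref{a:mono} and \ref{a:overlap} hold, and $T\ge4L-2$. Then
\begin{equation}\label{eq:late}
\frac{\E\sum_tZ_tU_t}{\E\sum_tZ_tD_t}=\frac{\E\sum_w\kappa_w\,\lambda(w,\alpha)\,\tau(w,\alpha)}{\E\sum_w\kappa_w\,\lambda(w,\alpha)}.
\end{equation}
This is a convex average of LATEs in which almost every unit has strictly positive weight.

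With $j$ additional periods, replace $U_t$ by $\sum_{i=0}^j\gamma^{j-i}U_{t+i}$. The ratio then averages, with the same weights, the complier effects of $D_t$ on $Y_{t+j}$ when later treatments follow the unit's own rule.
\end{theorem}

When $L=1$, the left side of \eqref{eq:late} is $\E[(2D_0-1)\Delta U_2]/\E[(2D_0-1)\Delta D_2]$, an Anderson--Hsiao ratio. With a binary state, seven waves suffice. The instrument relies on particular histories and may be weak when $L$ is large. Summing over the choices of $\pi$ and over starting dates uses more of the data and preserves convexity.

\subsection{The Required Number of Periods}

No estimand, linear or nonlinear, works with fewer periods.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $T\le4L-3$. There are two populations that satisfy Assumptions \ref{a:model}, \ref{a:mono} and \ref{a:overlap}, with $\gamma=\theta_t=0$ and finitely many types, such that:
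\begin{enumerate}[(a)]
\item they generate the same distribution of $(Y^T,W^T,D^T)$;
\item in the first, $g(w,1,\alpha,e)\ge g(w,0,\alpha,e)$ and $\tau(w,\alpha)>0$ for all $(w,\alpha,e)$;
\item in the second, both inequalities are reversed.
\end{enumerate}
\end{theorem}

Thus an estimand that is a convex average of LATEs throughout the model exists if and only if there are at least $4L-1$ waves. Moreover, no fixed panel length suffices without a bound on the number of states. The construction uses outcomes that carry information beyond $X_t$, so narrower models may need fewer periods.

\subsection{Effects of Treatment Paths}

We next consider sequential exchangeability (Robins, 1986) conditional on the fixed effect.

\begin{assumption}[Latent Sequential Exchangeability]\label{a:se}
$\varepsilon_t=(\eta_t,\zeta_t)$ with $\eta_t\perp\zeta_t\mid\alpha$. The shock enters $h$ only through $\eta_t$, and enters $\chi$ and $g$ only through $\zeta_t$.
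\end{assumption}

Treatment can still depend on $\alpha$, so the $g$-formula applied to observed histories is generally biased. Fix a starting state $w$ and consider two unit-level targets:
\begin{enumerate}[(i)]
\item $\Gamma(\alpha)=\E[Y_n(d^n)-Y_n(\tilde d^n)\mid\alpha]$, for two treatment paths of length $n$;
\item $\Gamma(\alpha)=\sum_{t\ge1}\rho^{t-1}\E[Y_t(1^t)-Y_t(0^t)\mid\alpha]$, with $0<\rho<1$ and $\rho|\gamma|<1$. For this target set $n=1$.
\end{enumerate}

\begin{theorem}[Treatment Paths]\label{thm:paths}
Suppose Assumptions \ref{a:model}, \ref{a:overlap}(a) and \ref{a:se} hold. For either target there is a function $v(\alpha)\in(0,1]$ with the following property. If $T\ge8L^2nJ$ for an integer $J\ge1$, then
\[
\frac{\E[\omega_J(\alpha)\Gamma(\alpha)]}{\E[\omega_J(\alpha)]},\qquad\omega_J\equiv1-(1-v)^J,
\]
is point identified. As $J\to\infty$, it converges to $\E[\Gamma(\alpha)]$.
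\end{theorem}

Inertia is not needed here. For target (ii), a finite panel exactly identifies a convex average of infinite-horizon effects. We do not claim that the panel length in this theorem is minimal.

\section{Conclusion}\label{sec:end}

Internal instruments identify local average treatment effects when each unit's behavior is stable over time and treatment has inertia. With common outcome persistence and stationary treatment, the usual one-step GMM weights deliver a convex average. With unit-specific state dependence and feedback, a different instrument does so, using the smallest possible number of waves. Our framework excludes serially correlated unobservables and learning about the fixed effect. Those extensions, and efficient estimation based on the new instruments, remain open.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs in Sections \ref{sec:model} and \ref{sec:ab}}

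\begin{proof}[Proof of Lemma \ref{lem:stay}]
Condition on $\alpha$ and the history through $t-2$, with $X_{t-2}=(w,d)$. Let $A$ be the set of shocks that leave this state unchanged. Then $\mathcal S_t=\{\varepsilon_{t-1}\in A,\varepsilon_t\in A\}$. On this event, $U_s=g(w,d,\alpha,\varepsilon_s)$ for $s=t-1,t$, and the two shocks have the same conditional law. Hence $\Delta U_t$ has conditional mean zero. Averaging over $\alpha$ gives the moment condition. Its covariance with $Y_0$ at $t=2$ determines $\gamma$, and its mean determines $\Delta\theta_t$.
\end{proof}

For any series $V_t$ and $1\le t<T$, define the forward orthogonal deviation
\[
V_t^*\equiv\frac{1}{\sqrt{(T-t)(T-t+1)}}\sum_{j=1}^{T-t}(V_t-V_{t+j}).
\]

\begin{lemma}\label{lem:first}
Let $D_t$ have a nonincreasing, convex autocovariance sequence $(r_k)_{k\ge0}$. Let $l\le n\le t$, and suppose $(D_l,\dots,D_n)$ has a nonsingular covariance matrix. Then all slopes in the linear projection of $D_t^*$ on $(1,D_l,\Delta D_{l+1},\dots,\Delta D_n)$ are nonnegative.
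\end{lemma}

\begin{proof}
Let $\Sigma$ be the covariance matrix of the nonconstant regressors. Its off-diagonal entries have the form $r_k-r_{k-1}$ or $-(r_{k-1}-2r_k+r_{k+1})$ with $k\ge1$, so they are nonpositive. Also,
\begin{align}
\Cov(D_l,D_t-D_{t+j})&=r_{t-l}-r_{t-l+j}\ge0,\label{eq:d1}\\
\Cov(\Delta D_s,D_t-D_{t+j})&=(r_{t-s}-r_{t-s+1})-(r_{t-s+j}-r_{t-s+j+1})\ge0.\label{eq:d2}
\end{align}
The slope vector $C$ therefore satisfies $\Sigma C\ge0$. We finish with the standard argument for Stieltjes matrices. Write $C=C_+-C_-$ with nonnegative parts of disjoint support. Then
\[
0\le C_-'\Sigma C=C_-'\Sigma C_+-C_-'\Sigma C_-\le-C_-'\Sigma C_-,
\]
and positive definiteness gives $C_-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ab}]
\emph{Part (c).} Condition on $\alpha$, and let $\psi(d)\equiv\E[\Delta D_1\mid D_1=d]$. Stationarity and the Markov property give
\[
\E[(\Delta D_2-\Delta D_1)1\{D_2>x\}]=\E\big[\psi(D_1)\big(1\{D_1>x\}-1\{D_2>x\}\big)\big].
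\]
This is zero if $\Pr(D_1>x)\in\{0,1\}$. Otherwise, subtract from $\psi$ a constant lying between its values on $\{d\le x\}$ and its values on $\{d>x\}$. The expectation is unchanged, because the difference of indicators has mean zero. The integrand becomes nonnegative.

\emph{Part (b), Step 1: orthogonal deviations.} We recall the equivalence of Arellano and Bover (1995). The instrument $D_s$ is paired with differences that span all contrasts of dates $s+1,\dots,T$. The forward deviations with $t\ge s+1$ are an orthonormal basis of these contrasts. So $m(b)$ is an invertible linear transformation of the moments $\Cov(D_s,U_t^*-bD_t^*)$, $s\le t-1$.

The matrix $\Omega$ is the covariance matrix of the moment functions when the errors are unit-variance white noise independent of the treatment. In the new basis it is therefore block diagonal, with blocks $\Var(D_0,\dots,D_{t-1})$. Writing $\widehat D_t$ for the projection of $D_t^*$ on $(1,D_0,\dots,D_{t-1})$, we obtain
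\begin{equation}\label{eq:fod}
\bab=\frac{\sum_t\Cov(\widehat D_t,U_t^*)}{\sum_t\Cov(\widehat D_t,D_t^*)}.
\end{equation}
The denominator is positive by Assumption \ref{a:stat}.

\emph{Step 2: convexity within a unit.} Extend the chain to all dates and condition on $\alpha$. For bounded nondecreasing $f$, let $b_k(f)\equiv\Cov(D_0,f(D_k)\mid\alpha)$. The function $f_k(d)\equiv\E[f(D_k)\mid D_0=d,\alpha]$ is bounded and nondecreasing by Assumption \ref{a:mono}. By stationarity and the Markov property,
\[
b_k(f)-2b_{k+1}(f)+b_{k+2}(f)=\E[(D_2-2D_1+D_0)f_k(D_2)\mid\alpha].
\]
Up to a constant, $f_k$ is a nonnegative mixture of indicators of upper half-lines. Condition \eqref{eq:C} extends to closed half-lines by taking limits, so the right side is nonnegative. Thus $b_k(f)$ is convex in $k\ge0$. Since it is bounded, it is also nonincreasing.

Integrating over the functions $f=1\{\cdot>x\}$ shows that $\Cov(D_0,D_k\mid\alpha)$ has both properties. So does
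\[
r_k\equiv\Cov(D_0,D_k)=\Var(\E[D_0\mid\alpha])+\E[\Cov(D_0,D_k\mid\alpha)].
\]

\emph{Step 3: a positive functional.} Let $u_k\equiv\Cov(D_{t-k},U_t)$ for $1\le k\le t$, which does not depend on $t$. By Lemma \ref{lem:first}, $\widehat D_t$ is a constant plus a nonnegative combination of $D_0,\Delta D_1,\dots,\Delta D_{t-1}$. The numerator of \eqref{eq:fod} is therefore a nonnegative combination of the expressions in \eqref{eq:d1}--\eqref{eq:d2}, with $u$ in place of $r$. Only lags $k\ge1$ appear.

Call this linear functional $\mathcal A$, so that $\bab=\mathcal A(u)/\mathcal A(r)$. Its coefficients depend only on $r$ and $T$. It vanishes on constant sequences and is nonnegative on nonincreasing convex sequences. It is strictly positive on strictly decreasing, strictly convex sequences, since some coefficient is nonzero.

\emph{Step 4: the weights.} For $k\ge1$ define
\[
c_k(x,\alpha,e)\equiv b_{k-1}\big(1\{h(\cdot,\alpha,e)>x\}\big).
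\]
By Step 2, this sequence is nonincreasing and convex. Write
\[
U_t=g(0,\alpha,\varepsilon_t)+\int\partial_xg(x,\alpha,\varepsilon_t)\big(1\{D_t>x\}-1\{0>x\}\big)dx.
\]
Given $\alpha$, $\varepsilon_t$ is independent of $D^{t-1}$. Conditioning on $(\alpha,\varepsilon_t)$ and applying Fubini's theorem, which the moment conditions justify, gives
\[
u_k=\text{const}+\E\int c_k\,\partial_xg\,dx,\qquad r_k=\text{const}+\E\int c_k\,dx.
\]
Part (b) follows with $\omega(x,\alpha,e)\equiv\mathcal A(c(x,\alpha,e))/\mathcal A(r)$.

\emph{Part (a).} For a binary treatment, $\psi(0)\le0\le\psi(1)$, so (c) and (b) apply. Given $\alpha$, the autocorrelation at lag $k$ is $\lambda^k$. With $\sigma^2\equiv\Var(D_0\mid\alpha)$, we have $c_k=\sigma^2\lambda^{k-1}$ for compliers and $x\in[0,1)$, and $c_k=0$ otherwise. Hence $\omega(\alpha)=\sigma^2\mathcal A((\lambda^k)_{k\ge1})/\mathcal A(r)$. The probability of a treatment change is $2\sigma^2(1-\lambda)$, so strict positivity follows from Step 3.

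\emph{System estimands.} Every added moment equals $(u_1-u_2)-b(r_1-r_2)$. The new block thus replaces $\mathcal A(z)$ by $\mathcal A(z)+c\,(r_1-r_2)(z_1-z_2)$ for some $c>0$. This functional has the same positivity properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Give type $\alpha_0$ mass $q$ and, on its support, the response
\[
g(d,\alpha_0,e)=1\{h(x,\alpha_0,e)<h(x^+,\alpha_0,e)\le d\}.
\]
By monotonicity, $\E[U_t\mid D^{t-1},\alpha_0]=p\,1\{D_{t-1}>x\}$, where $p>0$ is the probability in the statement. All other units have $g=0$. Their treatment is a stationary Gaussian autoregression with variance one and coefficient $1/2$, around a mean of $\pm A$ with equal probabilities. They satisfy \eqref{eq:C} by Theorem \ref{thm:ab}(c).

Then $u_k=\text{const}+qp\,z_k$, where $z_k\equiv\Cov(D_0,1\{D_{k-1}>x\}\mid\alpha_0)$. By hypothesis, $z_1-2z_2+z_3<0$. For $T=3$, let $C_1$ be the slope of $\widehat D_1$ on $D_0$, and let $C_2,C_3$ be the slopes of $\widehat D_2$ on $D_0,\Delta D_1$. The numerator of \eqref{eq:fod}, divided by $qp$, is
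\[
C_1\frac{2z_1-z_2-z_3}{\sqrt6}+C_2\frac{z_2-z_3}{\sqrt2}+C_3\frac{z_1-2z_2+z_3}{\sqrt2}.
\]
At $q=0$ we have $r_k=A^2+2^{-k}$. As $A\to\infty$, $C_1,C_2\to0$ and $C_3\to1/(8\sqrt2)$. Fix $A$ so large that the display is negative. By continuity, it remains negative and the rank conditions hold for small $q>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pre}]
Equation \eqref{eq:fod} holds with $\widehat D_t$ the projection on $(1,D_1,\dots,D_t)$. Lemma \ref{lem:first} covers this case, and $\mathcal A$ now acts on lags $k\ge0$. For (a), repeat Steps 2--4 with $c_k(x,\alpha)=b_k(1\{\cdot>x\})$, using $\varepsilon_t\perp D^t\mid\alpha$.

For (b), let $c_k(\alpha)$ be the conditional autocovariance. It is convex and bounded, hence nonincreasing. We have $r_k=\text{const}+\E[c_k(\alpha)]$ and $u_k=\text{const}+\E[b(\alpha)c_k(\alpha)]$. The weights are $\mathcal A(c(\alpha))/\mathcal A(r)\ge0$.
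\end{proof}

\section{Proofs in Section \ref{sec:general}}

\begin{proof}[Proof of Lemma \ref{lem:cycle}]
If $Q$ is nonnegative with row sums below one, then
\begin{equation}\label{eq:trace}
\det(I-Q)=\exp\Big(-\sum_{n\ge1}\mathrm{tr}(Q^n)/n\Big)\in(0,1].
\end{equation}
This applies to $P_{-b}$. For any matrix $Q$ indexed by the states other than $b$, decomposing permutations into cycles gives
\[
\det(I-Q)=\sum_{\mathcal C\in\mathfrak C_b}(-1)^{|\mathcal C|}Q(\mathcal C),
\]
where $Q(\mathcal C)$ is the product over the edges of $\mathcal C$. Since $P(\pi_{\mathcal C})=P(\pi)P(\mathcal C)$, equation \eqref{eq:cyc1} follows.

For \eqref{eq:cyc2}, let $Q$ equal $P_{-b}$ except that $Q_{ia}=P_{ia}+P_{ib}$. Its rows sum to one, so $\det(I-Q)=0$. A collection containing $a$ has exactly one edge into $a$, which is the last edge of $\pi_{\mathcal C}$. For such a collection, $P(\pi)Q(\mathcal C)=P(\pi_{\mathcal C})+P(\pi'_{\mathcal C})$. For any other collection, $P(\pi)Q(\mathcal C)=P(\pi_{\mathcal C})$. The left sides of \eqref{eq:cyc1} and \eqref{eq:cyc2} therefore sum to zero.
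\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:late}]
The walk $\pi$ has $K-2$ steps, so each walk in \eqref{eq:Z} has at most $2K-3$ steps. Thus $Z_t=0$ for $t>2K-2=4L-2$, and the sums in \eqref{eq:late} are observed.

By Assumption \ref{a:model},
\[
\E[U_t\mid\alpha,X^{t-1}]=\mu(X_{t-1},\alpha),\qquad\mu((w,d),\alpha)=\E[\,g(w,h(w,d,\alpha,\varepsilon_t),\alpha,\varepsilon_t)\mid\alpha\,].
\]
By Assumption \ref{a:mono}, the last integrand depends on $d$ only for compliers, which proves \eqref{eq:RF}. For $L\ge2$ and $w\ne W_0$, Lemma \ref{lem:cycle} gives
\[
\E\Big[\sum_tZ_t^wU_t\,\Big|\,\alpha,X_0\Big]=\kappa_w\{\mu(a,\alpha)-\mu(b,\alpha)\}=\kappa_w\lambda(w,\alpha)\tau(w,\alpha).
\]
For $L=1$, the factor $2D_0-1$ gives the same final expression. With $D_t$ in place of $U_t$, the conditional mean is $\kappa_w\lambda(w,\alpha)$. Summing over $w$ and taking expectations yields \eqref{eq:late}.

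Finally, $\sum_{i=0}^j\gamma^{j-i}U_{t+i}$ is a time-invariant function of $(W_{t-1},D_t,\alpha,\varepsilon_t,\dots,\varepsilon_{t+j})$. It differs from $Y_{t+j}$ by $\gamma^{j+1}Y_{t-1}$ and time effects, neither of which is affected by $D_t$. The same argument applies to it.
\end{proof}

The proof of Theorem \ref{thm:sharp} uses a degree bound. Fix a state $x_0$, and let $P,N$ be real $K\times K$ matrices. A \emph{path monomial} of length $T$ is a product along a $T$-step walk from $x_0$, in which each step $i\to j$ contributes either $P_{ij}$ or $N_{ij}$. Let $\mathcal V\equiv\{(P,N):P\one=\one\}$, with no sign restrictions. Write $e_j$ for the $j$th unit vector.

\begin{lemma}\label{lem:degree}
Let $F$ be a linear combination of path monomials of length $T$. Let $R(N)\equiv(N\one)_a-(N\one)_b$ for distinct states $a,b$. If $F=RB$ on $\mathcal V$, where $B$ is a nonzero polynomial on $\mathcal V$, then $T\ge2K-2$.
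\end{lemma}

\begin{proof}
As coordinates on $\mathcal V$, use the entries of $N$ and the $K-1$ columns $p_j$, $j\ne x_0$, of $P$. In these coordinates $\deg B\le T-1$. We show that $\deg B\ge2K-3$.

\emph{Step 1: $B$ vanishes whenever the vectors $p_j-e_j$, $j\ne x_0$, are linearly dependent.} Dependence means that $Pv=v$ for some nonconstant $v$. Suppose first that $v_a\ne v_b$, and normalize $v_a=0$ and $v_b=1$.

Write $F=\sum_iF_i$, where $F_i$ collects the walks ending at $i$. For $s$ near zero, the vector $f\equiv\one+sv$ is positive. Apply Doob's transform: $P^f_{ij}\equiv P_{ij}f_j/f_i$ and $N^f_{ij}\equiv N_{ij}f_j/f_i$. Then $(P^f,N^f)\in\mathcal V$, and the factors telescope along each walk:
\begin{equation}\label{eq:doob}
f_{x_0}F(P^f,N^f)=\sum_iF_i(P,N)(1+sv_i).
\end{equation}
The right side is affine in $s$. The left side vanishes when $R(N^f)=0$, that is, at the roots of
\[
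\{(N\one)_a+s(Nv)_a\}(1+s)-(N\one)_b-s(Nv)_b.
\]
Since $\one$ and $v$ are linearly independent, this expression ranges over all polynomials of degree at most two as $N$ varies. For a nonempty open set of $N$, it has two distinct roots near zero. For such $N$, the right side of \eqref{eq:doob} vanishes identically, and setting $s=0$ gives $F(P,N)=0$. Hence the polynomial $F(P,\cdot)$ is zero, and so is $B(P,\cdot)$.

If $v_a=v_b$, take $\tilde v\to v$ with $\tilde v_a\ne\tilde v_b$. Choose bounded row vectors $\ell$ with $\ell\one=0$ and $\ell\tilde v=1$. The matrices $P+(\tilde v-P\tilde v)\ell$ fix both $\one$ and $\tilde v$, and they converge to $P$. The claim follows by continuity.

\emph{Step 2: for $j\ne x_0$, every monomial of $B$ that contains $P_{jj}$ also contains $P_{ij}$ or $N_{ij}$ for some $i\ne j$.} Set $P_{ij}=N_{ij}=0$ for all $i\ne j$. Every path monomial that visits $j$ then vanishes, so $F$ no longer depends on row $j$. Under this substitution, $R$ is still a nonzero polynomial that does not involve $P_{jj}$. Hence $B$ no longer depends on $P_{jj}$, which is the claim.

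\emph{Step 3: counting degrees.} Expand $B=\sum_\nu N^\nu B_\nu(P)$ in monomials of $N$, and fix $\nu$ with $B_\nu\ne0$. Let $\mathcal J$ be the set of $j\ne x_0$ such that $N^\nu$ contains no entry of column $j$. Then
\begin{equation}\label{eq:nu}
\deg N^\nu\ge K-1-|\mathcal J|.
\end{equation}
Split the top-degree part of $B_\nu$ into components that are homogeneous in each column. Let $B^*$ be a nonzero component, with degree $n_j$ in $p_j$.

If the vectors $(q_j)_{j\ne x_0}$ are dependent, Step 1 gives $B_\nu((e_j+s_jq_j)_j)=0$ for all scalars $s_j$. The coefficient of $\prod_js_j^{n_j}$ in this expression is $B^*((q_j)_j)$. Thus $B^*$ vanishes on dependent columns. Taking $q_j=0$ shows that $n_j\ge1$ for every $j$.

Suppose $n_j=n_l=1$ for distinct $j,l\in\mathcal J$. With the other $K-3$ columns fixed, $B^*$ is a bilinear form in $(q_j,q_l)$. It vanishes when $q_j=q_l$, so it is alternating, and its kernel contains the other columns. By Step 2 and the definition of $\mathcal J$, $B^*$ contains neither $P_{jj}$ nor $P_{ll}$. Its kernel therefore also contains $e_j$ and $e_l$. For generic values of the other columns, the kernel has dimension at least $K-1$. An alternating form has even rank, so the form is zero. This contradicts $B^*\ne0$.

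Hence $n_j\ge2$ for all but at most one $j\in\mathcal J$, and $\deg B_\nu\ge(K-1)+(|\mathcal J|-1)$. Adding \eqref{eq:nu} gives $\deg B\ge2K-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: a family of types.} Fix $X_0=x_0$ and $Y_0=0$, and let $Y_t=U_t\in\{-1,1\}$ for $t\ge1$. Parameterize a type by $(P,N)\in\mathcal V$ through
\[
Q(y,x'\mid x)\equiv\Pr(Y_t=y,X_t=x'\mid X_{t-1}=x)=(P_{xx'}+yN_{xx'})/2.
\]
Let $\mathcal O\subset\mathcal V$ be the set on which $Q>0$ and, for all $w,w',y$ and $d\in\{0,1\}$,
\begin{equation}\label{eq:iv}
Q\big(y,(w',d)\mid(w,d)\big)-Q\big(y,(w',d)\mid(w,1-d)\big)>0.
\end{equation}
This set is open and convex. It contains the point where $N=0$, $W_t$ is uniform, and treatment is independently retained with probability $2/3$.

Let $N_w$ denote rows $(w,0)$ and $(w,1)$ of $N$. The set $\mathcal O$ is preserved by changing the sign of $N_w$, and hence by multiplying $N_w$ by any number in $[-1,1]$. Define
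\[
R_w\equiv(N\one)_{(w,1)}-(N\one)_{(w,0)},\qquad\mathcal O_\pm\equiv\{(P,N)\in\mathcal O:\pm R_w>0\text{ for all }w\}.
\]

Every point of $\mathcal O$ arises from a structural type, constructed separately for each $w$. With probability $Q(y,(w',d)\mid(w,1-d))$, the shock makes the unit choose $d$ regardless of its lagged treatment, and both of its potential outcome--state pairs equal $(y,w')$. With the remaining probability $\lambda_w$, the unit is a complier. For each $d$, the left side of \eqref{eq:iv} sums over $(y,w')$ to $\lambda_w$, so $\lambda_w>0$. Divide it by $\lambda_w$ and use it as the complier's law of outcome and state under treatment $d$.

This reproduces $Q$, satisfies Assumptions \ref{a:model}, \ref{a:mono} and \ref{a:overlap}, and gives $\tau(w,\alpha)=R_w/\lambda_w$. Because the outcome is binary, the complier's two potential outcomes can be coupled so that their difference is nonnegative on $\mathcal O_+$ and nonpositive on $\mathcal O_-$.

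\emph{Step 2: separation.} Let $\mathcal P_\pm$ be the convex hulls of the data distributions generated by $\mathcal O_\pm$. It suffices to show that they intersect. Suppose they do not. Disjoint nonempty convex sets in a finite-dimensional space are separated by a hyperplane that does not contain both (Rockafellar, 1970, Theorem 11.3). So some function of the data has a mean $F(P,N)$ that is nonnegative on $\mathcal O_+$, nonpositive on $\mathcal O_-$, and not identically zero on their union.

Every function of the data is a linear combination of the functions $1\{X^T=x^T\}\prod_{t\in S}Y_t$ with $S\subset\{1,\dots,T\}$. Their means are the path monomials. Group the terms of $F$ by their degrees $k=(k_1,\dots,k_L)$ in $(N_1,\dots,N_L)$, so that $F=\sum_kF^{(k)}$. Each $F^{(k)}$ is a combination of path monomials.

\emph{Step 3: extracting a multiple of $R_w$.} On $\mathcal O_+$, the function
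\[
F(P,N)-F(P,-N)=2\sum_{k:\ k_1+\dots+k_L\text{ odd}}F^{(k)}(P,N)
\]
is nonnegative and not identically zero. Let $k$ be the lexicographically smallest index in this sum for which $F^{(k)}$ is nonzero on $\mathcal V$. Replace each $N_w$ by $s_wN_w$ with $s_w\in(0,1]$, divide by $\prod_ws_w^{k_w}$, and send $s_1,\dots,s_L$ to zero in that order. This shows that $F^{(k)}\ge0$ on $\mathcal O_+$.

Choose $w$ with $k_w$ odd. Consider the points of $\mathcal O$ with $R_w=0$ and $R_{w'}>0$ for all $w'\ne w$. By continuity, $F^{(k)}\ge0$ on this set. Changing the sign of $N_w$ preserves the set and changes the sign of $F^{(k)}$, so $F^{(k)}$ vanishes there. The set is nonempty and open in the hyperplane $R_w=0$. Hence $R_w$ divides $F^{(k)}$. Lemma \ref{lem:degree} gives $T\ge2K-2=4L-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Define
\[
M^d_{ww'}\equiv\Pr\{\chi(w,d,\alpha,\varepsilon_t)=w'\mid\alpha\},\qquad m^d_w\equiv\E[g(w,d,\alpha,\varepsilon_t)\mid\alpha].
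\]
Call $(M^d_{w\cdot},m^d_w)$ the \emph{row} of state $(w,d)$. Let $S_t\equiv(W_{t-1},D_t)$, and let $\mathcal G_t$ be generated by $(\alpha,Y_0,X_0,\varepsilon^{t-1},\eta_t)$. By Assumption \ref{a:se}, given $\alpha$, $S_t$ is Markov with respect to $\mathcal G_t$, with transition probabilities
\[
\Pi_{(w,d),(w',d')}=M^d_{ww'}\Pr\{h(w',d,\alpha,\varepsilon_t)=d'\mid\alpha\}.
\]
Both factors are positive by Assumption \ref{a:overlap}(a). On $\{S_t=(w,d)\}$, the means of $1\{W_t=w'\}$ and $U_t$ given $\mathcal G_t$ are $M^d_{ww'}$ and $m^d_w$.

\emph{Step 1: identified polynomials.} Fix a directed cycle through all $K$ states, and let $p(\alpha)$ be the product of $\Pi$ along it. For states $i,j$, apply Lemma \ref{lem:cycle} to $\Pi$, with $b=j$ and with $\pi$ this cycle traversed from $i$ to $i$. Use \eqref{eq:cyc1} if $i=j$, and the negative of \eqref{eq:cyc2} otherwise. We obtain a signed family of walks from $i$ to $j$, each with at most $2K-1$ steps. Their signed probabilities sum to $p\,\delta_j$, which does not depend on $i$. Let $\kappa\equiv\prod_jp\,\delta_j\in(0,1]$.

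Let $F$ be a monomial of degree at most $r$ in each row and at most one in $m$. Write it as a product of $rK$ factors, $r$ for each state, padding with ones. A factor for state $j$ is the mean of some $\psi(U_t,W_t)$ given $\mathcal G_t$ on $\{S_t=j\}$.

Build a statistic recursively, starting at $t=1$. For the current factor, sum over the signed family from $S_t$ to $j$. A walk with $\ell$ steps contributes the product of its sign, the indicator that $(S_t,\dots,S_{t+\ell})$ follows it, $\psi(U_{t+\ell},W_{t+\ell})$, and the statistic for the remaining factors started at $t+\ell+1$.

By backward induction, the mean of that last statistic given $\mathcal G_{t+\ell+1}$ depends only on $\alpha$. Each stage therefore multiplies the mean by $p\,\delta_j$ times the current factor. The full statistic is integrable, has mean $\kappa^rF$ given $\alpha$, and uses at most $2K\cdot rK=8L^2r$ periods. By linearity, $\E[\kappa^rF]$ is identified for every polynomial with these degree bounds when $T\ge8L^2r$.

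\emph{Step 2: the targets.} Up to a term that does not depend on the treatment path,
\[
\E[Y_n(d^n)\mid\alpha]=\sum_{s=1}^n\gamma^{n-s}e_w'M^{d_1}\cdots M^{d_{s-1}}m^{d_s}.
\]
So target (i) is a polynomial of degree at most $n$; for it, set $G\equiv1$. Summing the geometric series shows that target (ii) equals
\[
(1-\rho\gamma)^{-1}e_w'\big[(I-\rho M^1)^{-1}m^1-(I-\rho M^0)^{-1}m^0\big].
\]
For it, set $G\equiv\det(I-\rho M^1)\det(I-\rho M^0)$, which lies in $(0,1]$ by \eqref{eq:trace}. By Cramer's rule, $G$ and $G\Gamma$ are affine in each row.

In both cases, $G$ and $G\Gamma$ have degree at most $n$ in each row, $G$ does not involve $m$, and $G\Gamma$ is linear in $m$. Set $v\equiv\kappa^nG$. Step 1 with $r=nl$ identifies $\E[v^l]$ and $\E[v^l\Gamma]$ for $1\le l\le J$. Since $\omega_J$ is a linear combination of these powers of $v$, the ratio is identified. Finally, $\omega_J\uparrow1$ and $\Gamma$ is integrable, so the limit follows by dominated convergence.
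\end{proof}

\section*{References}
\small

Acemoglu, D., S. Naidu, P. Restrepo, and J. A. Robinson (2019): ``Democracy Does Cause Growth,'' \emph{Journal of Political Economy}, 127.

Anderson, T. W., and C. Hsiao (1982): ``Formulation and Estimation of Dynamic Models Using Panel Data,'' \emph{Journal of Econometrics}, 18.

Angrist, J. D., and G. W. Imbens (1995): ``Two-Stage Least Squares Estimation of Average Causal Effects in Models with Variable Treatment Intensity,'' \emph{Journal of the American Statistical Association}, 90.

Arellano, M., and S. Bond (1991): ``Some Tests of Specification for Panel Data,'' \emph{Review of Economic Studies}, 58.

Arellano, M., and O. Bover (1995): ``Another Look at the Instrumental Variable Estimation of Error-Components Models,'' \emph{Journal of Econometrics}, 68.

Arkhangelsky, D., and G. W. Imbens (2022): ``Doubly Robust Identification for Causal Panel Data Models,'' \emph{Econometrics Journal}, 25.

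Blundell, R., and S. Bond (1998): ``Initial Conditions and Moment Restrictions in Dynamic Panel Data Models,'' \emph{Journal of Econometrics}, 87.

Bonhomme, S. (2012): ``Functional Differencing,'' \emph{Econometrica}, 80.

Bonhomme, S. (2025): ``Back to Feedback: Dynamics and Heterogeneity in Panel Data,'' arXiv:2512.17576.

Browning, M., and J. M. Carro (2014): ``Dynamic Binary Outcome Models with Maximal Heterogeneity,'' \emph{Journal of Econometrics}, 178.

Chamberlain, G. (1982): ``Multivariate Regression Models for Panel Data,'' \emph{Journal of Econometrics}, 18.

Chamberlain, G. (2022): ``Feedback in Panel Data Models,'' \emph{Journal of Econometrics}, 226.

Chernozhukov, V., I. Fern\'andez-Val, J. Hahn, and W. Newey (2013): ``Average and Quantile Effects in Nonseparable Panel Models,'' \emph{Econometrica}, 81.

Chow, C. P., and H. Kasahara (2026): ``When Is GMM Actually LATE? Weighting Matrices and Causal Interpretation in Overidentified IV,'' arXiv:2604.07131.

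Hu, Y., and M. Shum (2012): ``Nonparametric Identification of Dynamic Models with Unobserved State Variables,'' \emph{Journal of Econometrics}, 171.

Huber, M. (2026): ``When Do Treatment Changes Identify Causal Effects?'' arXiv:2606.02234.

Imbens, G. W., and J. D. Angrist (1994): ``Identification and Estimation of Local Average Treatment Effects,'' \emph{Econometrica}, 62.

Kasahara, H., and K. Shimotsu (2009): ``Nonparametric Identification of Finite Mixture Models of Dynamic Discrete Choices,'' \emph{Econometrica}, 77.

Lawler, G. F., and V. Limic (2010): \emph{Random Walk: A Modern Introduction}, Cambridge University Press.

Lee, W. (2026): ``Identification and Estimation of Dynamic Random Coefficient Models,'' arXiv:2505.01600.

Marx, P., E. Tamer, and X. Tang (2024): ``Heterogeneous Treatment Effects via Dynamic Panel Data Methods,'' arXiv:2410.19060.

Pesaran, M. H., and R. Smith (1995): ``Estimating Long-Run Relationships from Dynamic Heterogeneous Panels,'' \emph{Journal of Econometrics}, 68.

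Pesaran, M. H., and L. Yang (2024): ``Heterogeneous Autoregressions in Short $T$ Panel Data Models,'' arXiv:2306.05299.

Roberts, M. J., and J. R. Tybout (1997): ``The Decision to Export in Colombia,'' \emph{American Economic Review}, 87.

Robins, J. M. (1986): ``A New Approach to Causal Inference in Mortality Studies with a Sustained Exposure Period,'' \emph{Mathematical Modelling}, 7.

Rockafellar, R. T. (1970): \emph{Convex Analysis}, Princeton University Press.

Shin, S. (2025): ``Sufficient Statistics for Markovian Feedback Processes and Unobserved Heterogeneity in Dynamic Panel Logit Models,'' arXiv:2511.02816.

Van Biesebroeck, J. (2005): ``Exporting Raises Productivity in Sub-Saharan African Manufacturing Firms,'' \emph{Journal of International Economics}, 67.

Zeilberger, D. (1985): ``A Combinatorial Approach to Matrix Algebra,'' \emph{Discrete Mathematics}, 56.

\end{document}
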